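\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\col}[1]{\langle #1\rangle}
\newcommand{\shP}{\#\mathsf{P}}
\newcommand{\PP}{\mathsf{PP}}

\title{Recognizing Schur-positive claw-free graphs is \#P-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjecture of Gasharov and Stanley that claw-free graphs have
Schur-positive chromatic symmetric functions was disproved in July 2026. This
left the problem of saying which claw-free graphs are Schur-positive. We prove
that this problem is $\shP$-hard: permanents can be computed in polynomial
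time from yes-or-no answers to it. So, unless the polynomial hierarchy
collapses, neither Schur positivity nor its failure has efficiently checkable
certificates on claw-free graphs. Hardness holds already for perfect claw-free
graphs of independence number $7$ in which every Schur coefficient but one is
known to be nonnegative. For each fixed bound of at least $7$ on the
independence number, the problem is $\PP$-complete under Turing reductions.
\end{abstract}

\section{Introduction}

Stanley \cite{Stanley95} attached to each finite simple graph $K$ the symmetric
function
\[
X_K \;=\; \sum_{\kappa}\ \prod_{v\in V(K)} x_{\kappa(v)},
\]
where $\kappa$ runs through the proper colourings of $K$ by positive integers.
We call $K$ Schur-positive if $X_K$ is. Claw-free incomparability graphs have
this property \cite{Gasharov96}, and Gasharov and Stanley
\cite[Conjecture~1.4]{Stanley98} expected the same of every graph without an
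induced $K_{1,3}$. Prajapati \cite{Pra26} and, independently, Matherne and
Morales \cite{MM26} found counterexamples on $12$ vertices, and Wang, Zhang and
Zhao \cite{WZZ26} gave infinite families. Matherne and Morales asked for a
characterization of the Schur-positive graphs.

We show that no efficient characterization can be expected, even among
claw-free graphs.

\emph{Related work.} Parts of the conjecture survive. The coefficients indexed
by $(\lambda_1,\lambda_2,1^k)$ are nonnegative for all claw-free graphs
\cite{BCC26}, and graphs that are both claw-free and net-free are
$e$-positive, by Prabha and Pattekar \cite{PP26} together with Vailaya
\cite{Vai26}. The complexity of individual coefficients of $X_K$ was studied by
Adve, Robichaux and Yong \cite{ARY20}. Matherne, Morales and Selover
\cite[Proposition~7.11]{MMS24} showed that monomial coefficients are
$\shP$-hard to compute for complements of bipartite graphs. Those graphs are
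the source of hardness here too, but they are all Schur-positive, so their
result does not bear on the decision problem. Ikenmeyer, Pak and Panova
\cite{IPP22} proved hardness of deciding the sign of a symmetric group
character. Our problem has the additional feature that all coefficients must be
controlled at once.

\begin{theorem}\label{thm:main}
Deciding whether a claw-free graph is Schur-positive is $\shP$-hard under
polynomial-time Turing reductions. This remains true for perfect claw-free
graphs of independence number $7$ and order $2N+13$ that have no induced cycle
of length greater than four, and whose Schur coefficients are all nonnegative
except possibly the one indexed by $(5^4,2^{N-4},1)$.
\end{theorem}

By Toda's theorem \cite{Toda91}, the problem therefore lies outside the
polynomial hierarchy unless that hierarchy collapses. Under the same proviso,
Schur positivity of claw-free graphs is not equivalent to the presence, or to
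the absence, of any structure that can be checked in polynomial time.

The graphs we construct are disjoint unions $G\sqcup F$, where $G$ is the
counterexample of \cite[Theorem~1]{Pra26} and $F$ consists of two large cliques
and one more vertex. Multiplying by $X_F$ may or may not cancel the negative
term of $X_G$. We tune $F$ so that the outcome depends on a ratio of two
numbers of matchings.

\section{Proof of Theorem~\ref{thm:main}}

Let $H$ consist of a $4$-cycle $abcd$, triangles $auv$ and $cu'v'$, and pendant
edges $bb'$ and $dd'$. Let $G$ be its line graph, and put $f=X_G$. We write
$g\succeq h$ if $g-h$ is Schur-positive, and $h^\perp$ for the adjoint of
multiplication by $h$ under the Hall inner product $(\cdot\,,\cdot)$. We use
the following results.

\begin{proposition}[Prajapati \cite{Pra26}]\label{prop:input}
\leavevmode
\begin{enumerate}
\item[(a)] The graph $G$ has independence number $4$, and
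$[s_{4332}]f=192$. The only negative Schur coefficient of $f$ is
$[s_{3333}]f=-64$.
\item[(b)] All claw-free graphs with at most $11$ vertices are Schur-positive.
\end{enumerate}
\end{proposition}

Part (b) is stated there for connected graphs, and the general case follows by
taking products.

\subsection{Subgraphs of the counterexample}

Splitting the colours into two alphabets gives, for every symmetric
function $h$,
\begin{equation}\label{eq:coproduct}
h^\perp f=\sum_{S\subseteq V(G)} (h,X_{G[S]})\,X_{G-S}.
\end{equation}

\begin{lemma}\label{lem:skew}
Let $h$ be a homogeneous nonnegative combination of Schur functions with at
most two columns. If $\deg h\ge1$, then $h^\perp f\succeq0$. If $\deg h\ge2$,
then $h^\perp(e_1f)\succeq0$.
\end{lemma}

\begin{proof}
In \eqref{eq:coproduct} each scalar $(h,X_{G[S]})$ is nonnegative by
Proposition~\ref{prop:input}. This includes $S=V(G)$, since $(3,3,3,3)$ has
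three columns. Only nonempty $S$ contribute, and for these $X_{G-S}\succeq0$.
The second claim follows from the first and the identity
$h^\perp(e_1f)=e_1\,h^\perp f+(e_1^\perp h)^\perp f$.
\end{proof}

\begin{lemma}\label{lem:1600}
$[s_{3332}]\,e_1^\perp f=1600$.
\end{lemma}

\begin{proof}
By \eqref{eq:coproduct}, $e_1^\perp f$ is the sum of $X_{G-\varepsilon}$ over
the edges $\varepsilon$ of $H$. Let $n_\lambda$ count the unordered partitions
of $E(H)-\varepsilon$ into matchings whose sizes are the parts of $\lambda$.
No matching has five edges, and at least four matchings are needed. So the
Jacobi--Trudi determinant gives
\begin{align*}
[s_{3332}]X_{G-\varepsilon}
&=\bigl([m_{3332}]-2[m_{4322}]-[m_{4331}]+2[m_{4421}]\bigr)X_{G-\varepsilon}\\
&=6n_{3332}-4n_{4322}-2n_{4331}+4n_{4421}.
\end{align*}
We claim that the counts are as follows.
\begin{center}
\begin{tabular}{c|rrrr|r}
$\varepsilon$ & $n_{3332}$ & $n_{4322}$ & $n_{4331}$ & $n_{4421}$
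 & $[s_{3332}]$\\ \hline
$uv,\ u'v',\ bb',\ dd'$ & 56 & 56 & 0 & 0 & 112\\
$au,\ av,\ cu',\ cv'$ & 128 & 152 & 40 & 16 & 144\\
$ab,\ bc,\ cd,\ da$ & 164 & 200 & 52 & 16 & 144
\end{tabular}
\end{center}

For the first two rows we follow \cite{Pra26} and colour $ab,ad,au,av$ by
$1,2,3,4$. The edges at $c$ can then be coloured in $14$ ways, after which
each colour has been used twice. Each of $uv,u'v',bb',dd'$ is left with a list
of two colours. Viewed as edges on $\{1,2,3,4\}$, these lists form the doubled
matching $12,12,34,34$ in two cases and a $4$-cycle in the other twelve. If one
list is omitted, four of the eight choices from the other three use three
colours and four use two colours. This gives the first row.

If $au$ is deleted, then $uv$ may also take colour $4$, which contributes
$(56,56,0,0)$. The remaining colourings come from those of $H$ by shrinking
class $4$. Each doubled matching contributes $(6,6,2,2)$ and each $4$-cycle
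contributes $(5,7,3,1)$. By the symmetry of $H$ this gives the second row.

If $ab$ is deleted, colour $bc,cd,cu',cv'$ by $1,2,3,4$. Summing over the
colour $i$ of $ad$ and the colour $j$ missing at $a$, we obtain the generating
polynomial
\[
(x_1x_2x_3x_4)^2(x_1+x_2)(x_2+x_3+x_4)
\sum_{i\in\{1,3,4\}}\ \sum_{j\ne i}(x_1+x_3+x_4-x_i)\,\frac{2(x_i+x_j)}{x_j}.
\]
The double sum equals
\[
16(x_1+x_3+x_4)
+4\Bigl(\frac{x_1x_3}{x_4}+\frac{x_1x_4}{x_3}+\frac{x_3x_4}{x_1}\Bigr)
+4\,\frac{x_1x_3+x_1x_4+x_3x_4}{x_2}.
\]
These three groups contribute $16\,(8,10,0,0)$, $4\,(3,4,9,2)$ and
$4\,(6,6,4,2)$, which gives the third row. Finally, $4(112+144+144)=1600$.
\end{proof}

By Pieri's rule, $[s_{33321}]f=1600-192+64=1472$. Hence
$e_1f\succeq128\,s_{4333}+1408\,s_{33331}$. Also
$e_1\,e_1^\perp f\succeq1600\,s_{3333}$, and $1600=25\cdot64$. We record the
consequences:
\begin{equation}\label{eq:basic}
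e_1f\succeq128\,e_1s_{3333},
\qquad\qquad
e_1\,e_1^\perp f+\theta f\succeq0\quad(0\le\theta\le25).
\end{equation}

\subsection{Long columns}

From now on we index Schur functions by column lengths. Write
$\col{\nu}=s_{\nu'}$ and $\col{\tau/\mu}=s_{\tau'/\mu'}$, so that
$\col{k}=e_k$ and $\col{4,4,4}=s_{3333}$.

Suppose that the concatenations $(\tau,\pi)$ and $(\mu,\nu)$ are partitions,
that $\tau$ and $\mu$ have $r$ parts each, and that $\pi_1\le\mu_r$. Then the
two pieces $\tau/\mu$ and $\pi/\nu$ of the skew diagram $(\tau,\pi)/(\mu,\nu)$
share no row or column, so its skew Schur function factors. This gives the
familiar stability formula
\begin{equation}\label{eq:split}
[\col{\tau,\pi}]\bigl(\col{\mu,\nu}\,g\bigr)
=[\col{\pi}]\bigl(\col{\nu}\cdot\col{\tau/\mu}^\perp g\bigr)
\end{equation}
for every symmetric function $g$.

\begin{lemma}\label{lem:criterion}
Let $N\ge20$, and let
\[
A=\sum_{l=0}^N A_l\col{2N-l,l},\qquad B=\sum_{l=0}^N B_l\col{2N+1-l,l}
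\]
have nonnegative coefficients. Put $\Delta_l=24(A_l+A_{l-1})-B_l$, and suppose
that
\begin{enumerate}
\item[(i)] $B_0\le24(A_0+A_1)$;
\item[(ii)] $B_l\le24A_l+2A_{l-1}$ for $1\le l\le13$;
\item[(iii)] $\Delta_l\ge0$ for $14\le l<N$.
\end{enumerate}
Then the coefficient of $\col{N+1,N,4,4,4}$ in $f\cdot(e_1A+B)$ is
$64\Delta_N$, and all its other Schur coefficients are nonnegative.
\end{lemma}

\begin{proof}
Only $A_N$, $A_{N-1}$ and $B_N$ contribute to the named coefficient. Since
$e_1^\perp(e_1f)=f+e_1\,e_1^\perp f$, formula \eqref{eq:split} shows that it
equals $(1600-64)(A_N+A_{N-1})-64B_N=64\Delta_N$.

By \eqref{eq:split} and Lemma~\ref{lem:skew}, the only negative term of
$f\cdot\col{N+1,N}$ is a multiple of $\col{N+1,N,4,4,4}$. So for the second
claim we may decrease $B_N$ and assume that $\Delta_N\ge0$. Then, by the
hypotheses, $e_1A+B$ is a nonnegative combination of functions
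\[
h=e_1\col{k,l}+\beta\col{k+1,l}+\beta'\col{k,l+1}+\beta''\col{k+2}
\]
with $k+l=2N$ and $0\le\beta,\beta',\beta''\le24$. Here $\beta'\le2$ if
$l\le12$, the third term is absent if $k=l$, and $\beta''=0$ unless $l=1$. It
suffices to show that $fh\succeq0$.

Suppose that $l\ge13$. Every shape in $fh$ is $(\tau,\pi)$ for some two-part
$\tau\supseteq(k,l)$ and some $\pi$ with $|\pi|\le13$. So \eqref{eq:split}
applies with $r=2$. For fixed $\tau$, the coefficients of the shapes
$(\tau,\pi)$ are the Schur coefficients of the following function.
\begin{itemize}
\item If $\tau=(k,l)$, it is $e_1f$.
\item If $|\tau|=2N+1$, it is $e_1\,e_1^\perp f+(1+\beta)f$ or
$e_1\,e_1^\perp f+(1+\beta')f$.
\item If $|\tau|\ge2N+2$, it is a nonnegative combination of functions covered
by Lemma~\ref{lem:skew}.
\end{itemize}
In the first two cases \eqref{eq:basic} gives Schur positivity.

Suppose that $l\le12$. Every shape in $fh$ is $(k+i,\pi)$ with $i\ge0$ and
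$|\pi|\le25\le k$. So \eqref{eq:split} applies with $r=1$. For fixed $i$ the
relevant function is
\[
g_i=e_l\,e_i^\perp(e_1f)+\beta\,e_l\,e_{i-1}^\perp f
+\beta'e_{l+1}\,e_i^\perp f+\beta''e_{i-2}^\perp f .
\]
By \eqref{eq:basic} and Lemma~\ref{lem:skew},
\[
g_0\succeq128\,s_{3333}\,(e_1e_l-e_{l+1})\succeq0,\qquad
g_1\succeq e_l\bigl(e_1\,e_1^\perp f+(1+\beta)f\bigr)\succeq0 .
\]
For $i\ge2$ every term of $g_i$ is Schur-positive by Lemma~\ref{lem:skew},
except for $\beta''f$ when $i=2$ and $l=1$. In that case
$e_2^\perp(e_1f)\succeq e_1^\perp f$, and so
$g_2\succeq e_1\,e_1^\perp f+\beta''f\succeq0$.
\end{proof}

\subsection{The graphs}

Let $\Gamma$ be a bipartite graph with sides $U$ and $W$, where $|U|=s\ge1$ and
$|W|=n$. Let $\mu_j$ count the matchings of $\Gamma$ that leave exactly $j$
vertices of $U$ uncovered. Put
\[
M_\Gamma(y)=\sum_{j=0}^s\mu_jy^j,
\qquad\text{and}\qquad
\rho(\Gamma)=\mu_1/\mu_0\quad\text{if }\mu_0>0 .
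\]
Under disjoint union $M_\Gamma$ is multiplicative and $\rho$ is additive. The
sequence $(\mu_j)$ is log-concave, by the theorem of Heilmann and Lieb
\cite{HL72} that matching polynomials have only real roots.

For $N\ge\max(n,s+24)$ define a graph $F=F(\Gamma,N)$ as follows.
\begin{itemize}
\item Take disjoint cliques $P\supseteq U$ and $Q\supseteq W$, each of size
$N$.
\item Join $u\in U$ to $w\in Q$ whenever $uw$ is not an edge of $\Gamma$. There
are no other edges between $P$ and $Q$.
\item Add a vertex $z$ adjacent to exactly $24$ vertices, all in
$P\setminus U$.
\end{itemize}

Every neighbourhood in $F$ is a union of two cliques, so $F$ is claw-free.
Since $z$ is simplicial and $F-z$ is the complement of a bipartite graph, $F$
is perfect and has no induced cycle longer than four. The same holds for $G$:
it is also the line graph of the bipartite multigraph obtained from $H$ by
replacing each triangle with a double edge followed by a pendant edge. When
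$N>s+24$, the graph $G\sqcup F$ has independence number $4+3=7$.

\begin{proposition}\label{prop:threshold}
Suppose that $\mu_0>0$, that $N\ge2000n^2$, and that $\mu_2/\mu_1\le N/(400n)$.
Then $G\sqcup F(\Gamma,N)$ is Schur-positive if and only if
\begin{equation}\label{eq:threshold}
\rho(\Gamma)\le\frac{(N-1)(N-49)+50s}{50(N-s+1)} .
\end{equation}
In either case, only the coefficient of $s_{(5^4,2^{N-4},1)}$ can be negative.
\end{proposition}

\begin{proof}
Note that $s\le n$. We write $X_F=e_1A+B$ and check the hypotheses of
Lemma~\ref{lem:criterion}.

\emph{Averaging.} Choose an injection $\varphi\colon U\to Q$ uniformly at
random. Let $q_j$ be the probability that exactly $j$ of the pairs
$u\varphi(u)$ are not edges of $\Gamma$. Let $F_j$ be obtained from $F$ by
making $j$ vertices of $U$ adjacent to all of $Q$ and the other $s-j$ adjacent
to none of $Q$. Then
\begin{equation}\label{eq:average}
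X_F=\sum_{j=0}^s q_jX_{F_j}.
\end{equation}
This identity is due in substance to Guay-Paquet \cite{GP13}; see also
\cite[Theorem~13.1]{PP26}. To verify it, delete all edges between $U$ and $Q$.
In a proper colouring, the monochromatic pairs in $U\times Q$ form a matching.
By symmetry, the generating function $C_k$ of the colourings that produce a
given matching depends only on its size $k$. Hence $X_F=\sum_k\mu_{s-k}C_k$ and
$X_{F_j}=\sum_k\binom{s-j}{k}(N)_kC_k$, where $(N)_k$ is a falling factorial.
The expected number of $k$-edge matchings of $\Gamma$ contained in $\varphi$ is
\begin{equation}\label{eq:hits}
\sum_jq_j\binom{s-j}{k}=\frac{\mu_{s-k}}{(N)_k},
\end{equation}
and \eqref{eq:average} follows.

\emph{The expansion.} Let $Y(p,r,j)$ be the chromatic symmetric function of the
graph obtained from $K_p\sqcup K_r$ by adding $j$ universal vertices. Then
\[
Y(p,r,j)=p!\,r!\,j!\,[\alpha^p\beta^r\gamma^j]
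\prod_i\bigl(1+(\alpha+\beta+\gamma)x_i+\alpha\beta x_i^2\bigr).
\]
As in \cite{Stanley98}, factor the quadratic as $(1+\xi_1x_i)(1+\xi_2x_i)$ and
apply the dual Cauchy identity. The coefficient of $\col{k,l}$ in the product
is $(\alpha\beta)^lh_{k-l}(\xi_1,\xi_2)$, and
$\sum_mh_m(\xi_1,\xi_2)=\bigl((1-\alpha)(1-\beta)-\gamma\bigr)^{-1}$. Therefore
\begin{equation}\label{eq:Y}
Y(p,r,j)=p!\,r!\,j!\sum_{l=0}^{\min(p,r)}
\binom{p-l+j}{j}\binom{r-l+j}{j}\col{p+r+j-l,\,l}.
\end{equation}

Put $p=N-j$, and let $P'$ be the set of the $p$ vertices of $P$ that have no
neighbour in $Q$ in $F_j$. Then $X_{F_j-z}=Y(p,N,j)$. Given a colouring
$\kappa$ of $F_j-z$, the vertex $z$ contributes
$e_1-\sum_{v\sim z}x_{\kappa(v)}$. The vertices of $P'$ are interchangeable in
$F_j-z$, so
\[
X_{F_j}=\Bigl(1-\frac{24}{p}\Bigr)e_1Y(p,N,j)+\frac{24}{p}\,X_{F_j^+},
\]
where $F_j^+$ is $F_j$ with $z$ joined to all of $P'$. Moreover,
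\[
X_{F_j^+}=2\,Y(p+1,N,j)-Y(p,N+1,j).
\]
Indeed, these three graphs have the same order and no stable set of size three.
Their chromatic symmetric functions are thus given by one linear function of
the numbers of $k$-edge matchings in their complements. If $r_k$ counts such
matchings in $K_{p,N}$, these numbers are $r_k+(c-k+1)r_{k-1}$ with $c=N+j$,
$N$ and $p$ respectively, and $N+j=2N-p$.

For $0\le l\le N$ and $0\le j\le s$ put
\[
d=N-l,\qquad t=\frac{j}{d+1},\qquad
R_j=\binom{d+1}{j}\binom{d+j}{j},\qquad w_j=q_j\,(p-1)!\,N!\,j!\,.
\]
Note that $R_j=0$ when $t>1$. We have $\binom dj=(1-t)\binom{d+1}j$ and
$\binom{d+j+1}j=(1+t)\binom{d+j}j$. So \eqref{eq:average} and \eqref{eq:Y} give
$X_F=e_1A+B$, where
\begin{align*}
A_l&=\sum_j w_jR_j\,(p-24)(1-t),\\
A_{l-1}&=\sum_j w_jR_j\,(p-24)(1+t)\qquad(l\ge1),\\
B_l&=24\sum_j w_jR_j\,\bigl(2(p+1)-(N+1)(1-t^2)\bigr).
\end{align*}
Since $N\ge2000n^2$, we have $p-24\ge0.98N$, and all these coefficients are
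nonnegative.

\emph{Conditions \textup{(i)} and \textup{(ii)}.} These hold separately for
each $j$. For $l=0$, the $j$th terms of $B_0$ and of $24(A_0+A_1)$ are
$24w_jR_j(1-t)$ times $p+1$ and $(p-24)\cdot2N/(N+j)$ respectively. The second
is larger. For $1\le l\le13$ we have $t\le1/1000$. The $j$th term of
$24A_l+2A_{l-1}$ is then at least $25Nw_jR_j$, and that of $B_l$ is at most
$24(N+1)(1+t^2)w_jR_j\le25Nw_jR_j$.

\emph{Condition \textup{(iii)}.} The formulas above give
\begin{equation}\label{eq:Delta}
\Delta_l=24\sum_j w_jR_j\,\bigl((N+1)(1-t^2)-50\bigr).
\end{equation}
If $j\le d$, then $1-t^2\ge1/(j+1)$ and the $j$th term is nonnegative. So the
only possible negative term has $j=d+1$, and we need only treat $1\le d<s$. In
the sum, the terms $j=d$ and $j=d+1$ add up to
\[
\binom{2d+1}{d}
\Bigl(\Bigl(N+1-\frac{50(d+1)^2}{2d+1}\Bigr)w_d-50w_{d+1}\Bigr)
\ \ge\ \binom{2d+1}{d}\Bigl(\frac N2w_d-50w_{d+1}\Bigr).
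\]
An injection counted by $q_j$ consists of a matching counted by $\mu_j$ and
images for the $j$ uncovered vertices. Any distinct images in $Q\setminus W$
are allowed. Hence
\[
\tfrac12\mu_jN^j\le\mu_j(N-2n)^j\le (N)_s\,q_j\le\mu_jN^j .
\]
By log-concavity, $q_{d+1}/q_d\le2N\mu_2/\mu_1\le N^2/(200n)$. It follows that
\[
\frac{w_{d+1}}{w_d}=\frac{q_{d+1}}{q_d}\cdot\frac{d+1}{N-d-1}\le\frac N{100},
\]
which proves (iii).

\emph{The remaining coefficient.} By Lemma~\ref{lem:criterion},
$X_{G\sqcup F}=fX_F$ is Schur-positive exactly when $\Delta_N\ge0$. Taking
$d=0$ in \eqref{eq:Delta} gives $\Delta_N=24\bigl((N-49)w_0-50w_1\bigr)$. So
the condition is $50\,q_1/q_0\le(N-1)(N-49)$. The cases $k=s$ and $k=s-1$ of
\eqref{eq:hits} give $q_1/q_0=(N-s+1)\rho(\Gamma)-s$, and we obtain
\eqref{eq:threshold}.
\end{proof}

\subsection{The reduction}

Let $\Gamma_0$ be a bipartite graph with $m$ vertices on each side, and put
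$M=M_{\Gamma_0}$. This polynomial is monic of degree $m$. Its constant term is
the number of perfect matchings of $\Gamma_0$, which is $\shP$-hard to compute
\cite{Val79}. We compute $M$ with an oracle for Schur positivity.

We use the standard device of adding pendant edges and interpolating. For
$1\le D\le2m$, form $\Gamma_D$ by giving each vertex on the side $U$ of
$\Gamma_0$ its own $D$ new neighbours. Then $M_{\Gamma_D}(y)=M(y+D)$, so
\[
\rho_D:=\rho(\Gamma_D)=M'(D)/M(D)
\]
is a rational number in $[0,m]$ with denominator at most $(3m)^m$. Suppose a
monic polynomial $\widetilde M$ of degree $m$ satisfies the linear equations
$\widetilde M'(D)=\rho_D\widetilde M(D)$. Then $\widetilde M'M-M'\widetilde M$
has $2m$ roots and degree less than $2m$, which forces $\widetilde M=M$. It
therefore suffices to compute each $\rho_D$.

Let $L=\max(L_0,10m^2)$, where $L_0$ is a large absolute constant. Put
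$k=\lceil10\log_2L\rceil$ and $\Pi=\operatorname{lcm}(1,\dots,L)$. Then
$\Pi\ge2^L$ \cite{Nair82}. We add two kinds of component to $\Gamma_D$.

\emph{Stars.} A star with its centre in $U$ and $i$ leaves has $\rho=1/i$. We
claim that every $\sigma\in\Pi^{-1}\mathbb Z$ with $3L^2\le\sigma\le4L^2$ is a
sum of exactly $5L^2$ fractions $1/i$ with $i\le L$, and that these can be
found in time polynomial in $L$. The integers $\Pi/i$ have greatest common
divisor $1$. So Euclid's algorithm gives integers $0\le c_i<i$ with
$\sum_ic_i/i\equiv\sigma\pmod1$. Pad these unit fractions with ones until there
are $L^2$ of them. What remains of $\sigma$ is an integer between $2L^2$ and
$4L^2$, and hence a sum of $4L^2$ terms equal to $1$ or $1/2$. Let $S_\sigma$
be the corresponding union of stars.

\emph{A staircase.} Let $T$ have the edges $u_iw_j$ for $1\le i\le j\le k$. The
rook numbers of a staircase board are Stirling numbers of the second kind,
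$\mu_j(T)=S(k+1,j+1)$. Thus $\mu_0(T)=1$, $\mu_1(T)=2^k-1$ and
$\mu_2(T)\le3^k$.

Take $\Gamma=\Gamma_D\sqcup S_\sigma\sqcup T$. Then $s=m+5L^2+k$ does not
depend on $\sigma$, and $n\le6L^3$. Put $\rho'=\rho_D+\sigma\le5L^2$. By
multiplicativity, and log-concavity for $\Gamma_D\sqcup S_\sigma$,
\[
\rho(\Gamma)=2^k-1+\rho',\qquad
\frac{\mu_2}{\mu_1}\le\frac{3^k+(2^k-1)\rho'+\rho'^2}{2^k-1+\rho'}
\le2\Bigl(\frac32\Bigr)^k+5L^2 .
\]
Set $N=50(2^k+4L^2-2)+51-s$. Then $N=O(L^{10})$, $N\ge2^k\ge L^{10}$ and
$(4/3)^k\ge L^4$. So the hypotheses of Proposition~\ref{prop:threshold} hold
when $L_0$ is large enough. The right side of \eqref{eq:threshold} equals
\[
\frac{N+s-51}{50}+\eta=2^k+4L^2-2+\eta,
\qquad\text{where}\quad
\eta=\frac{s^2-2s+100}{50(N-s+1)}\in(0,1).
\]
Hence $G\sqcup F(\Gamma,N)$ is Schur-positive if and only if
\[
\rho_D+\sigma\le4L^2-1+\eta .
\]

This inequality holds for $\sigma=3L^2$ and fails for $\sigma=4L^2$, and $\eta$
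is a known number independent of $\sigma$. Binary search on $\sigma$ therefore
places $\rho_D$ in an interval of length $1/\Pi<\frac12(3m)^{-2m}$, using
polynomially many queries of polynomial size. Continued fractions then recover
$\rho_D$ exactly. Every graph queried has the properties listed in
Theorem~\ref{thm:main}. \qed

\section{Upper bound and scope}

For bounded independence number, Theorem~\ref{thm:main} determines the
complexity up to Turing reductions.

\begin{proposition}
For each fixed $r\ge7$, deciding Schur positivity of claw-free graphs of
independence number at most $r$ is $\PP$-complete under polynomial-time Turing
reductions.
\end{proposition}

\begin{proof}
Hardness follows from Theorem~\ref{thm:main}, since
$\PP\subseteq\mathsf P^{\shP}$. If $K$ has independence number at most $r$,
then $[s_\lambda]X_K=0$ unless $\lambda_1\le r$. This leaves polynomially many
$\lambda$. By the Jacobi--Trudi identity, $[s_\lambda]X_K$ is the sum over
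permutations $w$ of $\operatorname{sgn}(w)$ times the number of proper
colourings with class sizes $\lambda_i-i+w(i)$. It is thus a difference of two
$\shP$ functions, and its nonnegativity is a $\PP$ predicate. Finally, $\PP$ is
closed under polynomial-time truth-table reductions \cite{FR96}.
\end{proof}

\begin{remark}
The role of the constant $24$ can be seen with a single clique. Let $F$ be
$K_N$ together with a vertex of degree $t$, where $N\ge25$. Then
$X_F=(N-1)!\,\bigl((N-t)e_1e_N+t(N+1)e_{N+1}\bigr)$. The case $l=0$ in the
proof of Lemma~\ref{lem:criterion}, together with the coefficient of
$\col{N+1,4,4,4}$, shows that $G\sqcup F$ is Schur-positive exactly when
$t(N+1)\le24(N-t)$. For $N\ge575$ this says that $t\le23$.
\end{remark}

Our hard instances have two components, and in general they are not line
graphs. We do not prove hardness for connected graphs, for line graphs, or
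under many-one reductions. Since every instance contains $G$, the theorem also
leaves open the problem of describing the graphs all of whose induced subgraphs
are Schur-positive.

\section*{Computational provenance}
Proposition~\ref{prop:input}(b), and the uniqueness of the negative coefficient
in Proposition~\ref{prop:input}(a), are exact computer calculations taken from
\cite{Pra26}. We have not repeated them. Nothing else in this paper uses a
computer.

\end{document}
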